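\documentclass[aps,pre,amsmath,amssymb,twocolumn]{revtex4-2}

\newcommand{\tr}[1]{\mathrm{tr}\left\{#1\right\}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}

\begin{document}

\title{Nonlinear qubit engines at the Carnot limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much can a heat engine gain from a nonlinear working qubit? Numerical and perturbative evidence suggests that a Gross-Pitaevskii nonlinearity improves the quantum Otto cycle. Here we determine how far such an improvement can go. For any two bath temperatures we construct a nonlinearity for which the endoreversible efficiency at maximum power is arbitrarily close to the Carnot efficiency, while the work per cycle exceeds $0.227\,k_B(T_h-T_c)$. Only the magnetic field is varied, and neither heat stroke crosses a free energy barrier. We prove that the construction approaches the largest work that any nonlinear qubit can deliver in a reversible Otto cycle. We also show that coherence is indispensable. Without it the work vanishes at the Carnot point, and the logarithmic nonlinearity is optimal. Gross-Pitaevskii qubits, which we solve for arbitrary coupling, outperform linear qubits for only one sign of the nonlinearity.
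\end{abstract}

\maketitle

\section{Introduction}

In his memoir of 1824, Carnot spelled out what a perfect engine has to accomplish \cite{Carnot},
\begin{quote}
\emph{The necessary condition of the maximum is, then, that in the bodies employed to realize the motive power of heat there should not occur any change of temperature which may not be due to a change of volume.}
\end{quote}
The Otto cycle seems built to violate this rule, since it exchanges all heat at fixed volume or, for a qubit, at fixed magnetic field. Accordingly, an ordinary qubit reaches the Carnot efficiency $\eta_\mrm{C}=1-T_c/T_h$ only when its work output vanishes \cite{Quan}.

A nonlinear qubit has more freedom, because its level splitting depends on its state. Such qubits arise as the mean-field description of many interacting particles \cite{Gross,Pitaevskii,Childs}. Recently, Deffner \cite{Deffner2025} reported that a Gross-Pitaevskii nonlinearity raises the ideal Otto efficiency as well as the efficiency at maximum power. The first finding is numerical, and the second is restricted to weak nonlinearity. For the closely related mean-field Ising engine, For\~ao \emph{et al.} \cite{Forao} found that interactions can enhance work and efficiency, with an efficiency at maximum power that stays close to the noninteracting one when only the field is varied. The best working medium has also been sought among polynomial fundamental relations \cite{Behrendt}.

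It is known that large heat capacities bring Otto engines close to the Carnot point, for instance near criticality \cite{Campisi} or near pseudotransitions \cite{Hubbard}. Carnot efficiency at maximum power has been obtained for media with a highly degenerate level \cite{Allahverdyan,Liang}. In the spin model of Ref.~\cite{Liang} this yields a work of $(T_h-T_c)\ln 2$ per spin, but the $N$-body interaction itself is modulated, and the medium jumps between two macrostates at a first-order transition. These results leave open what can be achieved if the interaction is a fixed property of the medium and the only handle is a magnetic field.

In the following we answer this question for the general nonlinear qubits of Ref.~\cite{Deffner2025}, in the same ideal and endoreversible cycles. We first solve the Gross-Pitaevskii engine for all couplings. We then find the exact work-efficiency boundary of all engines without coherence, and the largest work at Carnot efficiency once coherence is allowed. Our main result is an explicit nonlinear qubit that approaches this work, and whose efficiency at maximum power approaches $\eta_\mrm{C}$. Throughout, $\hbar=k_B=1$ and $\Delta T\equiv T_h-T_c>0$.

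\section{General nonlinear qubits}

We begin with the equation of motion and its thermodynamics. The qubit obeys $i\partial_t\psi_j=(H\psi)_j+\mc{K}(|\psi_j|)\,\psi_j$ for $j=0,1$ \cite{Childs,Deffner2025}, where $H=-\vec B\cdot\vec\sigma$ and $\vec B=(\xi,\chi,\zeta)$. Our field points opposite to that of Ref.~\cite{Deffner2025}, so that positive fields give positive polarization.

\paragraph*{Dynamics and energy}

For $\rho=(\mathbb{I}+\vec r\cdot\vec\sigma)/2$ with $\vec r=(x,y,z)$ we have
\begin{equation}
\label{eq:bloch}
\dot{\vec r}=2\,\vec r\times\vec B_\mrm{eff}\,,\qquad \vec B_\mrm{eff}=\vec B+\phi(z)\,\vec e_z\,,
\end{equation}
where $-2\phi(z)=\tilde\kappa(z)\equiv\mc{K}(\sqrt{(1+z)/2})-\mc{K}(\sqrt{(1-z)/2})$. The function $\phi$ is odd, and we take it to be continuous on $(-1,1)$. Every such function occurs, as the choice $\mc{K}(|\psi|)=-\phi(2|\psi|^2-1)$ shows.

The energy that belongs to Eq.~\eqref{eq:bloch} is the usual mean-field functional \cite{Pitaevskii,Weinberg},
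\begin{equation}
\label{eq:energy}
E=-\vec B\cdot\vec r+U(z)\,,\qquad U(z)=-\int_0^z ds\,\phi(s)\,.
\end{equation}
Indeed, $\nabla E=-\vec B_\mrm{eff}$ and hence $\dot E=-\dot{\vec B}\cdot\vec r$, which is the power supplied by the field.

At this point we depart from Ref.~\cite{Deffner2025}, where the internal energy is $\tr{H\rho}$ alone. That quantity is not conserved in a static field, so its change in an isentropic stroke is not the work. The difference matters even for weak nonlinearity. At fixed entropy, a nonlinearity of strength $g$ tilts the stationary Bloch vector by an angle $\mc{O}(g)$ and changes $\tr{H\rho}$ by $\mc{O}(g^2)$, whereas $U$ is $\mc{O}(g)$.

\paragraph*{Equilibrium states}

The von Neumann entropy depends only on $r=|\vec r|$, with $S(1)=0$ and
\begin{equation}
S'(r)=-a(r)\,,\qquad a(r)\equiv\mrm{arctanh}(r)\,.
\end{equation}
We will often use that $a$ is convex and that $a(r)/r$ is increasing.

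Equilibrium states have minimal energy at given entropy. Thus, the fundamental relation is $e(r)=\min_{|\vec r|=r}E$. Each minimizer satisfies the Lagrange condition
\begin{equation}
\label{eq:lagrange}
\vec B+\phi(z)\,\vec e_z=b\;\vec r/r\,,
\end{equation}
and is therefore stationary under Eq.~\eqref{eq:bloch}. The function $e$ is locally Lipschitz, and hence differentiable almost everywhere. Since $e(r')\le E(r'\vec r/r)$ with equality at $r'=r$, we have $b=-e'(r)$ wherever the derivative exists. The temperature $T=de/dS$ then becomes
\begin{equation}
\label{eq:T}
T(r)=b(r)/a(r)\,.
\end{equation}
In other words, $\rho$ is the Gibbs state in the self-consistent field $\vec B_\mrm{eff}$.

Rotations about $\vec e_z$ and the reflection $z\to-z$ are symmetries of $U$. For each field we may therefore assume $\chi=0$ and $\xi,\zeta\ge0$, and choose a minimizer with $y=0$ and $x,z\ge 0$.

\section{Nonlinear quantum Otto engine}

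\subsection{Ideal and endoreversible cycles}

An Otto cycle is specified by two fields, $\vec B_c$ and $\vec B_h$, and two Bloch radii, $0<r_h<r_c<1$. We write $a_{c,h}=a(r_{c,h})$, $\Delta r=r_c-r_h$, and $\Delta S=S(r_h)-S(r_c)$.

\paragraph*{Isentropic strokes}

In the compression $A\to B$ the field changes from $\vec B_c$ to $\vec B_h$ at radius $r_c$, and in the expansion $C\to D$ it returns at radius $r_h$. These strokes can always be implemented by transitionless driving \cite{Berry}. Any smooth path on a sphere solves Eq.~\eqref{eq:bloch} if $\vec B$ is chosen such that $\vec B_\mrm{eff}=b_t\,\vec r/r+\dot{\vec r}\times\vec r/(2r^2)$, where $b_t$ interpolates between its initial and final values. The work is the change of $E$.

\paragraph*{Isochoric strokes}

Heating, $B\to C$, takes the radius from $r_c$ to $r_h$ at $\vec B_h$. Cooling, $D\to A$, takes it back at $\vec B_c$. The absorbed and released heats are
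\begin{equation}
\label{eq:heat}
Q_h=\int_{r_h}^{r_c}dr\,b_h(r)\,,\qquad Q_c=\int_{r_h}^{r_c}dr\,b_c(r)\,.
\end{equation}
The work output is $W=Q_h-Q_c$, which we assume to be positive, and $\eta=W/Q_h$. The qubit stays in local equilibrium at positive temperature, and heat flows from hot to cold. By Eq.~\eqref{eq:T} this means
\begin{equation}
\label{eq:flow}
0<b_h(r)\le T_h\,a(r)\,,\qquad b_c(r)\ge T_c\,a(r)
\end{equation}
for almost all $r\in(r_h,r_c)$. In particular, $Q_h\le T_h\Delta S$ and $Q_c\ge T_c\Delta S$. Equation~\eqref{eq:flow} is part of our definition of a cycle.

\paragraph*{Heat transfer and power}

In the endoreversible model \cite{Deffner2018,Deffner2025}, the inverse temperature of the qubit relaxes exponentially to that of the bath,
\begin{equation}
\label{eq:fourier}
\begin{aligned}
\beta_C-\beta_h&=q_h\,(\beta_B-\beta_h)\,,\\
\beta_A-\beta_c&=q_c\,(\beta_D-\beta_c)\,.
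\end{aligned}
\end{equation}
Here $q_i=e^{-\alpha_i\tau_i}<1$, with rates $\alpha_i$ and stroke times $\tau_i$. The ideal cycle is the case $q_h=q_c=0$. The power is $P=W/[\gamma(\tau_h+\tau_c)]$ with a constant $\gamma$, and as in Ref.~\cite{Deffner2025} it is maximized at fixed stroke times. Using Eq.~\eqref{eq:T}, we can rewrite Eq.~\eqref{eq:fourier} as
\begin{subequations}
\label{eq:corners}
\begin{align}
\frac{a_h}{b_h(r_h)}-q_h\frac{a_c}{b_h(r_c)}&=(1-q_h)\,\beta_h\,,\label{eq:cornerh}\\
\frac{a_c}{b_c(r_c)}-q_c\frac{a_h}{b_c(r_h)}&=(1-q_c)\,\beta_c\,.\label{eq:cornerc}
\end{align}
\end{subequations}
If $T(r)$ decreases along both isochores, then Eq.~\eqref{eq:flow} follows automatically. For instance, $(1-q_h)(\beta_C-\beta_h)=q_h(\beta_B-\beta_C)\ge0$.

\subsection{Linear engine}

As a benchmark, consider first $\phi=0$. Then $b=|\vec B|$ is constant on each isochore, and Eq.~\eqref{eq:corners} gives
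\begin{equation}
\label{eq:Blin}
B^\mrm{lin}_h=T_h\frac{a_h-q_ha_c}{1-q_h}\,,\qquad B^\mrm{lin}_c=T_c\frac{a_c-q_ca_h}{1-q_c}\,.
\end{equation}
The heat capacity $dS/d\ln T=a^2/\cosh^2a$ is at most its Schottky peak, $C_\mrm{lin}\simeq0.4392$.

Any upper bound $C$ on the heat capacity limits the work, much as for gases \cite{Leff}. If $d\ln T/dS\ge1/C$, then $T\le T_h e^{[S-S(r_h)]/C}$ during heating and $T\ge T_ce^{[S-S(r_c)]/C}$ during cooling. With $u=e^{\Delta S/C}$, integration yields $Q_h\le CT_h(1-1/u)$ and $Q_c\ge CT_c(u-1)$. Hence $1-\eta\ge uT_c/T_h$, and eliminating $u$ from $W=\eta Q_h$ we obtain
\begin{equation}
\label{eq:tradeoff}
W\le C\,T_h\,\frac{\eta\,(\eta_\mrm{C}-\eta)}{1-\eta}\le C\left(\sqrt{T_h}-\sqrt{T_c}\right)^2\,.
\end{equation}
For $\eta_\mrm{C}\to0$ and $\Delta r=\mc{O}(\eta_\mrm{C})$ the heat capacity is constant over the cycle to leading order. Ideal cycles then saturate the first inequality, with $C$ replaced by its local value.

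\subsection{Gross-Pitaevskii engine}

We now turn to $\tilde\kappa(z)=gz$, that is, $\phi(z)=Jz$ with $J\equiv-g/2$. Minimizing a quadratic function on a sphere is a classic problem \cite{More}. If $\vec r$ obeys Eq.~\eqref{eq:lagrange} and $|\vec r\,'|=r$, then
\begin{equation}
E(\vec r\,')-E(\vec r)=\frac{b}{2r}\,|\vec r\,'-\vec r|^2-\frac J2\,(z'-z)^2\,.
\end{equation}
Thus, $\vec r$ is a minimizer if and only if $b\ge\max\{0,Jr\}$. For $\xi\zeta\neq0$, Eq.~\eqref{eq:lagrange} shows that $b$ is the unique root in this range of
\begin{equation}
\label{eq:secular}
\frac{\xi^2}{b^2}+\frac{\zeta^2}{(b-Jr)^2}=1\,.
\end{equation}
In the remaining cases, $b=\max\{0,\zeta+Jr\}$ for $\xi=0$, and $b=\max\{\xi,Jr\}$ for $\zeta=0$. Differentiating Eq.~\eqref{eq:secular} gives $\xi^2b'/b^3=\zeta^2(J-b')/(b-Jr)^3$. For all fields we therefore have
\begin{equation}
\label{eq:slope}
b\ge Jr\,,\qquad b'(r)\ \text{lies between $0$ and $J$}\,.
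\end{equation}

\paragraph*{Positive $g$}

For $J<0$ the function $b$ is nonincreasing. The left sides of Eqs.~\eqref{eq:cornerh} and \eqref{eq:cornerc} are then at most $(a_h-q_ha_c)/b_h(r_h)$ and at least $(a_c-q_ca_h)/b_c(r_c)$, respectively. Consequently, $b_h\le B^\mrm{lin}_h$ and $b_c\ge B_c^\mrm{lin}$ on the whole strokes. The linear engine with the same radii absorbs at least as much heat and releases no more.

\paragraph*{Negative $g$}

Now let $0<J\le T_c$, and take any linear engine cycle \eqref{eq:Blin}. We keep its radii and use longitudinal fields, so that $b_h=G_h+J(r-r_h)$ and $b_c=G_c-J(r_c-r)$ with constants $G_h$ and $G_c$ to be determined.

The left side of Eq.~\eqref{eq:cornerh} is at least $(1-q_h)\beta_h$ at $G_h=B_h^\mrm{lin}$, and it vanishes for $G_h\to\infty$. Hence, there is a solution $G_h\ge B_h^\mrm{lin}$. The left side of Eq.~\eqref{eq:cornerc} is at most $(1-q_c)\beta_c$ at $G_c=B_c^\mrm{lin}$. At $G_c=Jr_c<B_c^\mrm{lin}$ it equals
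\begin{equation}
\frac1J\left(\frac{a_c}{r_c}-q_c\frac{a_h}{r_h}\right)>\frac{1-q_c}{J}\ge(1-q_c)\,\beta_c\,,
\end{equation}
so there is a solution with $Jr_c<G_c\le B_c^\mrm{lin}$. Both fields, $\zeta_i=G_i-Jr_i$, are positive, and $T=(\zeta_i+Jr)/a(r)$ decreases with $r$. Finally, Eq.~\eqref{eq:heat} gives $Q_h\ge Q_h^\mrm{lin}+J\Delta r^2/2$ and $Q_c\le Q_c^\mrm{lin}-J\Delta r^2/2$. We have shown the following.

\smallskip\noindent\textbf{Result 1.} \emph{Fix the baths and the stroke times. For $-2T_c\le g<0$, every linear cycle, including the one at maximum power, is strictly surpassed in both power and efficiency by a Gross-Pitaevskii cycle. For $g>0$, every Gross-Pitaevskii cycle is matched or surpassed in both by a linear cycle.}

\paragraph*{Size of the advantage}

For $J\ge0$, Eqs.~\eqref{eq:flow} and \eqref{eq:slope} imply
\begin{equation}
\begin{aligned}
b_h(r)&\le T_ha_h+J(r-r_h)\,,\\
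b_c(r)&\ge Jr+\max\{0,\,T_ca_c-Jr_c\}\,.
\end{aligned}
\end{equation}
The resulting upper bounds on $W$ and $\eta$ grow with $J$ up to $J_*=T_ca_c/r_c$, and they fall beyond it. At $J=J_*$ they are attained by the ideal cycle with $\vec B_c=0$ and a longitudinal hot field, for which
\begin{equation}
W=r_h\,\Delta r\left(T_h\frac{a_h}{r_h}-T_c\frac{a_c}{r_c}\right).
\end{equation}
Hence, once $g$ is optimized, the best engine has zero cold field. This proves an observation made numerically for the mean-field Ising engine in Ref.~\cite{Forao}.

Equation~\eqref{eq:slope} also gives $b'/b\le1/r$ for all $J$. Using $\sinh a\cosh a-a\ge2a^3/3$ and $a\coth a\ge1$, we find
\begin{equation}
\frac{d\ln T}{dS}\ge\frac1a\left(\frac{a'}{a}-\frac1r\right)=\frac{\sinh a\cosh a-a}{a^2\tanh a}\ge\frac23\,.
\end{equation}
Thus, Eq.~\eqref{eq:tradeoff} holds with the Curie-Weiss value $C=3/2$. The cycles with $J=J_*$ approach this value if first $\eta_\mrm{C}\to0$ and then $r_c\to0$. For small temperature differences, the best Gross-Pitaevskii engine therefore delivers $3/(2C_\mrm{lin})\simeq3.4$ times the work of the best linear engine. At Carnot efficiency, however, its work still vanishes. This raises the question whether other nonlinearities do better.

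\section{Limits for arbitrary nonlinearities}

\subsection{Engines without coherence}

We call a cycle incoherent if $\rho$ is diagonal in the eigenbasis of $\sigma_z$ during both heat strokes. By Eq.~\eqref{eq:lagrange}, this is the case exactly if $\xi_h=\xi_c=0$. Then $z=r$ and $b_i=\zeta_i+\phi(r)$, so that the nonlinearity drops out of the difference $b_h-b_c=\zeta_h-\zeta_c$. According to Eq.~\eqref{eq:flow}, this constant is at most $\Delta T\,a(r)$ throughout the cycle, and hence at most $\Delta T\,a_h$. We conclude that
\begin{equation}
\label{eq:incoh}
W\le\Delta T\,a_h\Delta r\,,\qquad \eta\le\frac{\Delta T\,a_h\Delta r}{\Delta T\,a_h\Delta r+T_c\,\Delta S}\,.
\end{equation}

Both bounds are approached by the logarithmic nonlinearity $\mc{K}=-\theta\ln|\psi|^2$ \cite{Bialynicki}, whose relation to isothermal fluids is well known \cite{Carles}. Here $\phi(z)=\theta\,a(z)$, and $T=\theta+\zeta/a(r)$ is simply the temperature of a linear qubit shifted by $\theta$. For $\theta<T_c$ the ideal cycle has $\zeta_i=(T_i-\theta)\,a_i$. As $\theta\to T_c$, we obtain $W\to\Delta T\,a_h\Delta r$ and $Q_c\to T_c\Delta S$.

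To eliminate the radii, note that $a_h\Delta r\le a_h(1-\tanh a_h)<0.279$. Moreover, the convexity of $a$ gives
\begin{equation}
\Delta S\ge a_h\Delta r+\frac{\Delta r^2}{2}\cosh^2a_h\ge w+\frac{w^2}{2C_\mrm{lin}}\,,
\end{equation}
where $w=W/\Delta T\le a_h\Delta r$. Inserting this into $(1-\eta)/\eta=Q_c/W\ge T_c\Delta S/W$ leads to our second result.

\smallskip\noindent\textbf{Result 2.} \emph{Equation~\eqref{eq:incoh} is the exact work-efficiency boundary of incoherent cycles over all nonlinearities, and logarithmic qubits approach each of its points. In particular,}
\begin{equation}
\label{eq:gap}
\frac{W}{\Delta T}\le\min\left\{0.279,\ \frac{2C_\mrm{lin}\,(\eta_\mrm{C}-\eta)}{\eta\,(1-\eta_\mrm{C})}\right\}.
\end{equation}

Observe that the maximal work is now of first order in $\Delta T$, rather than of second order as in Eq.~\eqref{eq:tradeoff}. Nevertheless, it again vanishes for $\eta\to\eta_\mrm{C}$. A longitudinal nonlinearity can turn one isochore into an isotherm, but not both.

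\subsection{Reversible engines}

A transverse field removes this obstruction. It allows the two strokes to cover the same values of $r$ while probing $\phi$ at different values of $z$.

To quantify this, consider an auxiliary linear qubit at unit temperature, in a transverse field $\lambda\ge0$ and a longitudinal field $Y$. Its polarization,
\begin{equation}
\label{eq:aux}
z=Y\,\frac{\tanh\sqrt{\lambda^2+Y^2}}{\sqrt{\lambda^2+Y^2}}\,,
\end{equation}
is an odd, real-analytic function of $Y$ with positive derivative. The inverse, $Y_\lambda(z)$, is therefore odd and real analytic on $(-1,1)$. In terms of the Bloch radius $r\ge\tanh\lambda$ we have, for $z\ge0$,
\begin{equation}
\label{eq:Z}
z=Z_\lambda(r)\equiv r\sqrt{1-\frac{\lambda^2}{a(r)^2}}\,,\qquad Y_\lambda(z)=z\,\frac{a(r)}{r}\,.
\end{equation}
Note that $Z_\lambda(r)$ increases with $r$, decreases with $\lambda$, and is at most $r$.

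Now suppose that a cycle has $\eta=\eta_\mrm{C}$. Then Eq.~\eqref{eq:flow} must be saturated, so that $e_i(r)-T_iS(r)$ is constant and $b_i=T_i\,a(r)$ on both isochores. The transverse component of Eq.~\eqref{eq:lagrange} reads $x/r=\lambda_i/a(r)$, with $\lambda_i\equiv\xi_i/T_i$. Hence $\lambda_i\le a_h$ and $z=Z_{\lambda_i}(r)$. The longitudinal component requires
\begin{equation}
\label{eq:window}
\zeta_i+\phi(z)=T_i\,Y_{\lambda_i}(z)
\end{equation}
for all $z$ in the interval $I_i=\big(Z_{\lambda_i}(r_h),Z_{\lambda_i}(r_c)\big)$.

The intervals $I_h$ and $I_c$ must be disjoint. Otherwise, $T_hY_{\lambda_h}-T_cY_{\lambda_c}$ would be constant on an open interval. It would then be constant on $(-1,1)$ by analyticity, and zero because it is odd. Two linear qubits with parameters $(\xi_h,T_h)$ and $(\xi_c,T_c)$ would thus have the same polarization in every longitudinal field $\zeta$. Since $\zeta^2(1-z)\to\xi^2/2$ for $\zeta\to\infty$, this forces $\xi_h=\xi_c$, and then $T_h=T_c$, which is a contradiction.

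Let $I_i$ be the lower interval and $I_j$ the upper one. Then
\begin{equation}
Z_{a_h}(r_c)\le Z_{\lambda_i}(r_c)\le Z_{\lambda_j}(r_h)\le r_h\,.
\end{equation}
This is equivalent to $r_c\le R(r_h)$, where $R(r)\in(r,1)$ is the unique solution of
\begin{equation}
\label{eq:R}
R^2\left(1-\frac{a(r)^2}{a(R)^2}\right)=r^2\,.
\end{equation}
Since $W=\Delta T\Delta S$ in a reversible cycle, we arrive at the following statement.

\smallskip\noindent\textbf{Result 3.} \emph{For any nonlinearity and any fields, an Otto cycle with $\eta=\eta_\mrm{C}$ obeys}
\begin{equation}
\label{eq:sigma}
W\le\sigma(r_h)\,\Delta T\,,\qquad\sigma(r)\equiv S(r)-S\big(R(r)\big)\,.
\end{equation}

The next section shows that this bound is sharp for every $r_h$. The function $\sigma$ has its maximum, $\sigma_*\simeq0.23$, near $r=0.8$. A lower bound is easily checked by hand. We have $a(4/5)=\ln3$ and $a(24/25)=\ln7$, and $Z_{\ln 3}(24/25)<0.793<4/5$. Therefore,
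\begin{equation}
\label{eq:227}
\sigma(4/5)>S(4/5)-S(24/25)>0.227\,.
\end{equation}

\section{Carnot efficiency at maximum power}

\subsection{The working qubit}

Equation~\eqref{eq:window} tells us how to build the engine. Fix $r_-\in(0,1)$, and set $\lambda=a(r_-)$ and $r_+=R(r_-)$. Let $\varrho(z)$ be the inverse function of $Z_\lambda$. It increases from $\varrho(0)=r_-$, it satisfies $\varrho(r_-)=r_+$, and Eq.~\eqref{eq:Z} becomes
\begin{equation}
\label{eq:Y}
Y_\lambda(z)=z\,\frac{a(\varrho(z))}{\varrho(z)}=\frac{\lambda\,z}{\sqrt{\varrho(z)^2-z^2}}\,.
\end{equation}
Next, choose three points and two temperatures with
\begin{equation}
\begin{gathered}
0<z_1<z_2<r_-<z_3<\varrho(z_1)\,,\\
T_c\le\theta_c<\theta_h\le T_h\,.
\end{gathered}
\end{equation}
With $\zeta_0=T_h\,a(r_+)$, we define
\begin{equation}
\label{eq:design}
\phi(z)=\begin{cases}\theta_h\,Y_\lambda(z)\,,&0\le z\le z_1\,,\\ \theta_c\,a(\min\{z,z_3\})-\zeta_0\,,&z_2\le z\le1\,.\end{cases}
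\end{equation}
We interpolate linearly on $[z_1,z_2]$ and extend $\phi$ as an odd function. This nonlinearity is bounded and Lipschitz continuous.

Both $\theta_hY_\lambda(z_1)$ and $\theta_ca(z_3)$ are smaller than $\zeta_0$. Hence, $\phi$ decreases on $[z_1,z_2]$ and is negative on $[z_2,1]$. It follows that
\begin{equation}
\label{eq:props}
|\phi|<\zeta_0\,,\qquad\phi(z)\le\theta_hY_\lambda(z)\quad\text{for }z\ge0\,.
\end{equation}
The engine runs between a longitudinal and a transverse field,
\begin{equation}
\label{eq:fields}
\vec B_c=(0,0,\zeta_0)\,,\qquad\vec B_h=(\theta_h\lambda,0,0)\,.
\end{equation}

\paragraph*{Cold isochore}

Since $\zeta_0+\phi>0$, the energy decreases with $z$, and the minimizer is $z=r$. Thus,
\begin{equation}
\label{eq:bc}
b_c(r)=\theta_c\,a(\min\{r,z_3\})\qquad\text{for }r\ge z_2\,.
\end{equation}

\paragraph*{Hot isochore}

On the sphere of radius $r$ we have to minimize $E=-\theta_h\lambda\sqrt{r^2-z^2}+U(z)$. For $z>0$, Eqs.~\eqref{eq:Y} and \eqref{eq:props} give
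\begin{equation}
\frac{dE}{dz}\ge\theta_h\lambda z\left(\frac1{\sqrt{r^2-z^2}}-\frac1{\sqrt{\varrho(z)^2-z^2}}\right),
\end{equation}
with equality for $z\le z_1$. The bracket has the sign of $\varrho(z)-r$. Therefore, the minimizer is $z=0$ for $r\le r_-$, and $z=Z_\lambda(r)$ for $r_-\le r\le\varrho(z_1)$. From $b_h=\theta_h\lambda\,r/x$ we obtain
\begin{equation}
\label{eq:bh}
b_h(r)=\theta_h\,a(\max\{r,r_-\})\qquad\text{for }r\le\varrho(z_1)\,.
\end{equation}

For $r_-\le r\le z_3$ both isochores are isotherms, at $\theta_h$ and at $\theta_c$. If we set $\theta_i=T_i$, the Otto cycle between these radii is a Carnot cycle with $W=\Delta T\,[S(r_-)-S(z_3)]$. Letting $z_1\to r_-$ and $z_3\to r_+$ shows that Eq.~\eqref{eq:sigma} is sharp.

\subsection{Endoreversible cycle}

To drive a heat current, we now take $\theta_h<T_h$ and $\theta_c>T_c$. We choose them so close to the bath temperatures that
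\begin{subequations}
\label{eq:close}
\begin{align}
\theta_h\,\lambda&\ge T_h\,a(z_2)\,,\label{eq:c1}\\
\theta_h\,\lambda/r_-&\ge T_h\,a(z_1)/z_1\,,\label{eq:c2}\\
\theta_c\,a(z_3)&\le T_c\,a(\varrho(z_1))\,.\label{eq:c3}
\end{align}
\end{subequations}
This is possible, since all three inequalities are strict at $\theta_i=T_i$.

The cycle can then be solved in closed form for all stroke times. Insert $\beta_B=1/\theta_h$ and $\beta_D=1/\theta_c$ into Eq.~\eqref{eq:fourier}. This determines $T_C\in(\theta_h,T_h]$ and $T_A\in[T_c,\theta_c)$, and we set
\begin{equation}
a_h=\theta_h\lambda/T_C\,,\qquad a_c=\theta_c\,a(z_3)/T_A\,.
\end{equation}
By Eqs.~\eqref{eq:c1} and \eqref{eq:c3}, $z_2\le r_h<r_-$ and $z_3<r_c\le\varrho(z_1)$. Equations~\eqref{eq:bc} and \eqref{eq:bh} then reproduce all four corner temperatures, so the solution is consistent.

The qubit is heated at temperatures in $[\theta_h,T_h]$ and cooled at temperatures in $[T_c,\theta_c]$. Consequently,
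\begin{equation}
\label{eq:W0}
W\ge W_0\equiv(\theta_h-\theta_c)\left[S(r_-)-S(z_3)\right].
\end{equation}

\paragraph*{Absence of barriers}

A mean-field medium could get trapped in a metastable state, so we check that there is none. The critical points of the free energy $E-T_iS$ in the Bloch ball obey Eq.~\eqref{eq:lagrange} with $b=T_i\,a(r)$.

In the cold stroke this means $z=r$ and $\zeta_0+\phi(r)=T_c\,a(r)$. For $r\le z_3$ the left side is at least $\theta_c\,a(r)$ and positive, and beyond $z_3$ it is constant. Hence, there is exactly one solution.

In the hot stroke there is exactly one solution with $z=0$. A solution with $z>0$ would require $\phi(z)=T_h\,z\,a(r)/r$, which by Eqs.~\eqref{eq:Y} and \eqref{eq:props} implies $r<\varrho(z)$. It would also require $x=\theta_h\lambda z/\phi(z)\ge\sqrt{\varrho(z)^2-z^2}$, which implies $r\ge\varrho(z)$. Thus, no such solution exists, and by symmetry none with $z<0$. In both strokes the global minimum is the only critical point of the free energy.

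\subsection{Maximizing the power}

It remains to show that other fields cannot buy more power at the expense of efficiency. The reason is that the nonlinearity \eqref{eq:design} limits the entropy that the hot bath can supply.

Take an arbitrary field, a radius $r<z_1$, and a minimizer with $z\ge0$. Let $J_0=\theta_h\lambda/r_-=\phi'(0)$. If $z>0$, then Eqs.~\eqref{eq:lagrange} and \eqref{eq:Y} give $bz/r=\zeta+\phi(z)\ge J_0z$. If $z=0$, then $\zeta=0$ and $b=\xi$, and minimality requires $d^2E/dz^2=\xi/r-J_0\ge0$. In both cases $b\ge J_0r$. Using Eq.~\eqref{eq:c2}, we find
\begin{equation}
T(r)\ge\frac{J_0\,r}{a(r)}>\frac{J_0\,z_1}{a(z_1)}\ge T_h\,.
\end{equation}
By Eq.~\eqref{eq:flow}, every cycle of this qubit therefore has $r_h\ge z_1$, whatever the fields.

If the cold field is kept at its value in Eq.~\eqref{eq:fields}, then Eqs.~\eqref{eq:flow}, \eqref{eq:bc}, and \eqref{eq:c3} also give $r_c\le\varrho(z_1)$. A cycle at maximum power has $W\ge W_0$, and every cycle has $Q_h\le T_h\Delta S$. Thus,
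\begin{subequations}
\label{eq:emp}
\begin{align}
\eta&\ge\frac{W_0}{T_h\,[S(z_1)-S(\varrho(z_1))]}&&\text{for fixed }\vec B_c\,,\\
\eta&\ge\frac{W_0}{T_h\,S(z_1)}&&\text{for arbitrary }\vec B_c\,.
\end{align}
\end{subequations}
Finally, we let $z_1\to r_-$, $z_3\to r_+$, and $\theta_i\to T_i$ while maintaining Eq.~\eqref{eq:close}. Then $W_0\to\sigma(r_-)\Delta T$, and the two bounds \eqref{eq:emp} tend to $\eta_\mrm{C}$ and $\eta_\mrm{C}\,\sigma(r_-)/S(r_-)$. This is our main result.

\smallskip\noindent\textbf{Result 4.} \emph{For all $0<T_c<T_h$, $r_-\in(0,1)$, and $\delta>0$ there is a bounded, Lipschitz continuous nonlinearity with the following properties, for all stroke times. The cycle with fields \eqref{eq:fields} is free of barriers and has $W>[\sigma(r_-)-\delta]\,\Delta T$. Any cycle with the same cold field and at least the same power, in particular one at maximum power, has}
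\begin{equation}
\label{eq:main1}
\eta>\eta_\mrm{C}-\delta\,.
\end{equation}
\emph{If the power is maximized over all components of both fields, then}
\begin{equation}
\label{eq:main2}
\eta>\eta_\mrm{C}\left[1-\frac{S(R(r_-))}{S(r_-)}\right]-\delta\,.
\end{equation}

Equation~\eqref{eq:main1} covers the type of optimization performed in Ref.~\cite{Deffner2025}, where the cold field is fixed. For $r_-=4/5$, Eq.~\eqref{eq:227} shows that the work can exceed $0.227\,\Delta T$. By Eq.~\eqref{eq:tradeoff}, this is more than any linear qubit delivers at \emph{any} efficiency if $T_h\le9\,T_c$. It is also more than any Gross-Pitaevskii qubit delivers if $T_h\le1.8\,T_c$. For $\eta_\mrm{C}\to0$, the gain over both diverges like $1/\eta_\mrm{C}$.

The unrestricted optimum \eqref{eq:main2} approaches the Carnot efficiency, too. Equation~\eqref{eq:R} implies $1-\lambda^2/a(r_+)^2>r_-^2$, that is, $a(r_+)>\lambda\cosh\lambda$. Together with $s\,e^{-2s}\le S(\tanh s)\le(1+2s)\,e^{-2s}$, this shows that $S(r_+)/S(r_-)\to0$ for $r_-\to1$. The convergence is very fast. For $r_-=0.95$ we have $a(r_+)>5.86$, so that $S(r_+)<1.04\times10^{-4}$, whereas $S(r_-)>0.1169$. For small $\delta$, the fully optimized engine then has
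\begin{equation}
\eta>0.999\,\eta_\mrm{C}\qquad\text{and}\qquad W>0.116\,\Delta T\,.
\end{equation}

\paragraph*{Role of the heat transfer law}

Statements about power refer to the model \eqref{eq:fourier}, in which the relaxation rates $\alpha_i$ are fixed. In this model the heat conductance is proportional to the heat capacity, which is infinite on the isothermal parts of the isochores. Hence, there is no conflict with trade-off relations that assume bounded transport coefficients \cite{Shiraishi}.

If one instead fixes the conductances $k_i$, the isothermal parts take the times $\theta_i\Delta S/(k_i|T_i-\theta_i|)$. The Otto cycle between $r_-$ and $z_3$ is then precisely the cycle of Curzon and Ahlborn \cite{Curzon}, and its power vanishes as $\eta\to\eta_\mrm{C}$. Results~2 and 3, and Result~4 read as a statement on the maximal work of ideal cycles, do not depend on any heat transfer law.

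\section{Concluding remarks}

We have determined how large the thermodynamic advantage of nonlinear qubits can be at the Carnot point. Linear and Gross-Pitaevskii qubits deliver no work there, and neither does any nonlinear qubit whose state stays diagonal. With a transverse field, the largest reversible work is $\sigma_*\Delta T\simeq0.23\,\Delta T$, and the efficiency at maximum power can be brought arbitrarily close to $\eta_\mrm{C}$. The advantage thus needs two resources at once: a nonlinearity, and coherence in the basis in which the nonlinearity acts.

Our analysis is confined to mean-field theory and local equilibrium, and the optimal nonlinearity has to be tailored to the bath temperatures. It remains open how closely Eq.~\eqref{eq:design} can be approximated by few-body interactions, and how the isotherms are rounded for a finite number of particles.

\end{document}
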